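\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\bX}{\bm{X}}
\newcommand{\bW}{\bm{W}}
\newcommand{\be}{\bm{e}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bdelta}{\bm{\delta}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mG}{\mathbf{G}}
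\newcommand{\mI}{\mathbf{I}}
\newcommand{\mSig}{\bm{\Sigma}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bbh}{\widehat{\bbeta}}
\newcommand{\that}{\widehat{\tau}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\cstar}{c_{\ast}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arm}{\sum_{i:Z_i=z}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the limit law of the studentized statistic\\ in randomized experiments with a few dominant units}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a few units of a completely randomized experiment hold a fixed share of the residual variation, the studentized difference in means and its regression-adjusted version need not be asymptotically normal. Chen, Kiesel and Woody (2026) identified their limit law. This article gives a short, self-contained proof of that theorem under the same hypotheses. To first order, the estimator and its variance estimator are both affine in the treatment indicators. Their joint characteristic function can thus be read from the coefficients of one polynomial, and Cauchy's bound on these coefficients shows that the indicators may be taken to be independent. One Taylor expansion then gives the limit. The proof constructs no coupling and invokes no central limit theorem. The same comparison, combined with a known tail bound for random signs, also gives the two coverage floors of those authors.
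\end{abstract}

\section{Introduction}
\label{sec:intro}

The usual confidence interval for an average treatment effect is centered at the difference in means, possibly adjusted for covariates, and takes its critical value from the normal law. With the potential outcomes held fixed, this practice rests on central limit theorems in which every unit contributes a vanishing fraction of the residual variation \citep{Lin2013,LiDing2017}. Outcomes such as medical costs or sales can violate that requirement. \citet[Theorem 3.2]{CKW2026} determined what happens then. The estimation error converges to a weighted series of Bernoulli variables plus an independent normal variable, and the variance estimator converges jointly to a random limit built from the same Bernoulli variables. They also bounded the coverage of the interval from below when the two arms have asymptotically equal sizes.

For a sum over a random subset, limits with a discrete and a normal component have a long history \citep{Rosen1965,Kallenberg1973,BHS2010}. For weighted sums of independent errors they are classical; see \citet[Proposition 2.1]{Halkiewicz2026} for a recent statement. The obstacle in a completely randomized experiment is the dependence among the treatment indicators. \citet{ErdosRenyi1959} handle it by the asymptotic analysis of an integral that enforces the sample size, and \citet{Hajek1960} by a coupling with independent sampling. Another line of work compares dependent with independent variables through bounds on symmetric polynomials \citep{Bobkov2005,GopalanYehudayoff2014,Roos2015,HanNilesWeed2024}. The comparison used below is an elementary instance of that idea, and estimating such polynomials by a Cauchy integral is a known device, used for example by \citet{HanNilesWeed2024}.

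This article proves the limit theorem of \citet{CKW2026} in full, including covariates, infinitely many dominant units, and the criterion for a positive limiting denominator (Theorem \ref{thm:main}). There are three steps. A standard least squares calculation writes the estimator and the variance estimator as a single vector sum over the units (Lemma \ref{lem:ls}). A coefficient bound replaces the treatment indicators in this sum by independent ones (Lemma \ref{lem:compare}). The characteristic function is then a product, whose limit follows from one Taylor expansion. The normal component of the numerator, its independence from the dominant units, and the constant part of the denominator all come out of this expansion, so none of them needs an argument of its own. The first two steps also yield both coverage floors (Theorem \ref{thm:floor}).

The theorems are those of \citet{CKW2026}, and the contribution here is the route to them. Their proofs are in a separate supplement, which I have not seen, so comparisons refer to the account in their main text. All proofs for the present article are given in Sections \ref{s:conv}--\ref{s:floor} below.

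\section{Setup}
\label{sec:setup}

\subsection{Finite populations and the design}

The setting is that of \citet{CKW2026}. Unit $i\le N$ has nonrandom potential outcomes $Y_i(1),Y_i(0)\in\R$ and covariates $\bX_i\in\R^d$, all of which may depend on $N$. The integer $d\ge0$ does not depend on $N$, and for $d=0$ every term involving covariates is omitted. With $\overline Y(z)$ and $\overline\bX$ denoting population averages, the target is $\tau_N=\overline Y(1)-\overline Y(0)$.

\begin{assumption}[Complete randomization]
\label{ass:design}
The treated units form a uniformly chosen subset of size $N_1$, where $1\le N_1\le N-1$ and $N_1/N\to\pi\in(0,1)$.
\end{assumption}

Write $Z_i$ for the indicator that unit $i$ is treated, $Y_i=Y_i(Z_i)$ for its observed outcome, and $N_0=N-N_1$. The letter $A$, with or without a subscript, always denotes a Bernoulli$(\pi)$ variable, and such variables with distinct subscripts are mutually independent. The imaginary unit is $\iota$.

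\subsection{Projections and leverage}

The matrix $\mG=\sum_i(\bX_i-\overline\bX)(\bX_i-\overline\bX)^\top$ is taken to be invertible. Least squares in the whole population defines slopes $\bbeta_z$ and residuals $e_i(z)$, for $z\in\{0,1\}$, through
\begin{equation}
\label{eq:proj}
Y_i(z)=\overline Y(z)+(\bX_i-\overline\bX)^\top\bbeta_z+e_i(z),
\qquad \sum_ie_i(z)=0,\qquad \sum_i\bX_ie_i(z)=\bzero .
\end{equation}
Put $\be_i=(e_i(1),e_i(0))^\top$ and $r_N^2=\sum_i\|\be_i\|^2$. When $r_N>0$, the normalized pairs $\bv_i=(v_i(1),v_i(0))^\top=\be_i/r_N$ satisfy
\begin{equation}
\label{eq:norm}
\sum_i\bv_i=\bzero,\qquad\sum_i\|\bv_i\|^2=1 .
\end{equation}

\begin{condition}[Vanishing leverage]
\label{cond:lev}
As $N\to\infty$, $h_N=\max_i(\bX_i-\overline\bX)^\top\mG^{-1}(\bX_i-\overline\bX)\to0$.
\end{condition}

\subsection{The estimator and the Wald interval}

Let $\overline Y_z$ and $\overline\bX_z$ be the averages in arm $z$, and let $\mG_z=\arm(\bX_i-\overline\bX_z)(\bX_i-\overline\bX_z)^\top$. Let $\bbh_z$ be the least squares slope of $Y_i$ on $\bX_i$, with an intercept, in that arm, or zero when $\mG_z$ is singular. The fitted residuals in arm $z$ are $\widehat e_i=Y_i-\overline Y_z-(\bX_i-\overline\bX_z)^\top\bbh_z$, and the adjusted mean is $\widehat\mu_z=\overline Y_z-(\overline\bX_z-\overline\bX)^\top\bbh_z$. For $N$ so large that $N_1,N_0\ge2$, set
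\begin{equation*}
\that=\widehat\mu_1-\widehat\mu_0,\qquad
\Vh=\sum_{z\in\{0,1\}}\frac1{N_z(N_z-1)}\arm\widehat e_i^{\,2},\qquad
T_N=\frac{\that-\tau_N}{\Vh^{1/2}},
\end{equation*}
with $0/0=0$ and $x/0=\pm\infty$ according to the sign of $x\ne0$. Here $\that$ is the estimator of \citet{Lin2013}, which for $d=0$ is the difference in means. The Wald interval $\that\pm t\Vh^{1/2}$ contains $\tau_N$ exactly when $|T_N|\le t$. For $r_N>0$, the object of study is the pair
\begin{equation*}
\bW_N=\left(\frac{N}{r_N}(\that-\tau_N),\ \frac{N^2}{r_N^2}\Vh\right)^\top .
\end{equation*}

\subsection{Reduction to independent assignment}

Let $\bw_\pi=(1/\pi,1/(1-\pi))^\top$. For $z\in\{0,1\}$ and $\bv=(v(1),v(0))^\top\in\R^2$, define
\begin{equation}
\label{eq:xi}
\bxi(z,\bv)=\left((z-\pi)\bw_\pi^\top\bv,\ \ \frac{z\,v(1)^2}{\pi^2}+\frac{(1-z)\,v(0)^2}{(1-\pi)^2}\right)^\top .
\end{equation}
By the first lemma, this is what a unit with pair $\bv$ adds to $\bW_N$ when it is placed in arm $z$.

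\begin{lemma}
\label{lem:ls}
Under Assumption \ref{ass:design} and Condition \ref{cond:lev}, both $\mG_z$ are invertible with probability tending to one. If moreover $r_N>0$ for all $N$, then $\bW_N=\sum_i\bxi(Z_i,\bv_i)+o_p(1)$.
\end{lemma}

The proof, in Section \ref{s:ls}, needs only the mean and variance of a sample sum. The calculation is of the kind found in \citet{Lin2013} and \citet{LeiDing2021}, and it takes the place of Proposition 2.1 and Lemma 2.2 of \citet{CKW2026}. The second lemma removes the dependence.

\begin{lemma}
\label{lem:compare}
Let Assumption \ref{ass:design} hold, and let $a_1,\dots,a_N$ be real numbers, depending on $N$, with $\sum_ia_i=O(1)$ and $\sum_ia_i^2=O(1)$. Then
\begin{equation*}
\E\exp\Big(\iota\sum_iZ_ia_i\Big)-\E\exp\Big(\iota\sum_iA_ia_i\Big)\to0 .
\end{equation*}
\end{lemma}

The proof is in Section \ref{s:compare}. Under either design, the expectation equals $\sum_kb_kp_k$, where $p_k$ is the probability that $k$ given units are all treated and $b_k$ does not depend on the design. For fixed $k$, the two values of $p_k$ have the same limit, and $b_k$ decays geometrically, uniformly in $N$. No individual $a_i$ has to be small, so dominant units need no special treatment. The conclusion itself is classical and can also be reached by the coupling of \citet{Hajek1960}.

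Both coordinates of \eqref{eq:xi} are affine in $z$, so one application of Lemma \ref{lem:compare} covers the numerator and the denominator together. For a fixed $\bth=(\theta_1,\theta_2)^\top\in\R^2$, let
\begin{equation*}
F(\bv)=\E\exp\{\iota\bth^\top\bxi(A,\bv)\}.
\end{equation*}

\begin{proposition}
\label{prop:product}
Let Assumption \ref{ass:design} and Condition \ref{cond:lev} hold, with $r_N>0$ for all $N$. For each $\bth\in\R^2$,
\begin{equation*}
\E\exp(\iota\bth^\top\bW_N)-\prod_iF(\bv_i)\to0 .
\end{equation*}
\end{proposition}

The deduction from the two lemmas is in Section \ref{s:product}. The product is the characteristic function of $\sum_i\bxi(A_i,\bv_i)$, a sum of independent vectors.

\section{The limit of the studentized statistic}
\label{sec:limit}

For $\zeta>0$, let $\cI_N(\zeta)=\{i:\|\bv_i\|>\zeta\}$ and $\mSig_N(\zeta)=\sum_{i\notin\cI_N(\zeta)}\bv_i\bv_i^\top$. The next condition restates Condition 2 of \citet{CKW2026}. It asks that the large pairs converge individually and that the small pairs converge in their second moments.

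\begin{condition}[Residual configuration]
\label{cond:config}
All $r_N$ are positive, and there exist a positive semidefinite $2\times2$ matrix $\mSig_E$ and an at most countable family $\Psi=(\bpsi_k)_{k\in\cK}$ of nonzero vectors $\bpsi_k=(\psi_{k,1},\psi_{k,0})^\top$, with $\cK(\zeta)=\{k:\|\bpsi_k\|>\zeta\}$ finite for all $\zeta>0$, such that the following hold when $\zeta>0$ is restricted to values other than the norms $\|\bpsi_k\|$.
\begin{enumerate}
\item[(i)] For each $\zeta$, there are bijections $\kappa_N:\cI_N(\zeta)\to\cK(\zeta)$, defined for large $N$, with $\max_{i\in\cI_N(\zeta)}\|\bv_i-\bpsi_{\kappa_N(i)}\|\to0$.
\item[(ii)] $\limsup_N\|\mSig_N(\zeta)-\mSig_E\|\to0$ as $\zeta\downarrow0$.
\end{enumerate}
\end{condition}

Denote the diagonal of $\mSig_E$ by $(\sigma_{E,1}^2,\sigma_{E,0}^2)$, take $\bg_E\sim\mathcal N(\bzero,\pi(1-\pi)\mSig_E)$ independent of $(A_k)_{k\in\cK}$, and set
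\begin{equation}
\label{eq:UV}
\begin{gathered}
U_E=\sum_k(A_k-\pi)\bw_\pi^\top\bpsi_k+\bw_\pi^\top\bg_E,\\
V_E=\sum_k\left\{\frac{A_k\psi_{k,1}^2}{\pi^2}+\frac{(1-A_k)\psi_{k,0}^2}{(1-\pi)^2}\right\}+\frac{\sigma_{E,1}^2}{\pi}+\frac{\sigma_{E,0}^2}{1-\pi}.
\end{gathered}
\end{equation}
The two series are the coordinates of $\sum_k\bxi(A_k,\bpsi_k)$, and their convergence is checked in the proof.

\begin{theorem}[Chen, Kiesel and Woody]
\label{thm:main}
Under Assumption \ref{ass:design} and Conditions \ref{cond:lev} and \ref{cond:config}, the following hold.
\begin{enumerate}
\item[(a)] $\bW_N\wto(U_E,V_E)^\top$.
\item[(b)] $V_E$ is almost surely positive exactly when at least one of three things occurs: $\mSig_E\ne\bzero$; $\Psi$ is infinite; $\psi_{k,1}\psi_{k,0}\ne0$ for some $k$.
\item[(c)] Whenever $V_E$ is almost surely positive, $T_N\wto U_E/V_E^{1/2}$.
\end{enumerate}
\end{theorem}

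The proof is in Section \ref{s:main}. As in the textbook proof of Lyapunov's theorem \citep[Section 27]{Billingsley1995}, each small factor $F(\bv_i)$ of the product is replaced by $\exp(\bv_i^\top\mB\bv_i)$. Here the matrix is complex:
\begin{equation}
\label{eq:B}
\mB=-\frac{\theta_1^2}{2}\,\pi(1-\pi)\,\bw_\pi\bw_\pi^\top+\iota\theta_2\operatorname{diag}\Big(\frac1\pi,\frac1{1-\pi}\Big).
\end{equation}
Its real part produces the normal term of $U_E$, and its imaginary part produces the constant term of $V_E$. The large factors are left as they are and produce the two series.

\section{Coverage under balanced allocation}
\label{sec:floor}

Proposition \ref{prop:product} does not require a residual configuration, so it also applies to the coverage bounds of \citet[Proposition 4.1 and Theorem 4.2]{CKW2026}. Let $\Phibar$ be the upper tail of the standard normal law, and let $\cstar=1/\{4\Phibar(2^{1/2})\}$.

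\begin{condition}[Aggregate matching]
\label{cond:match}
For some $\eta>0$, the quotient of $\sum_i\min\{e_i(1)^2,e_i(0)^2\}$ by $\sum_i\{e_i(1)+e_i(0)\}^2$, read as $+\infty$ when the latter sum is zero, has lower limit at least $\eta^2$.
\end{condition}

\begin{theorem}[Chen, Kiesel and Woody]
\label{thm:floor}
Let Assumption \ref{ass:design} with $\pi=1/2$ and Condition \ref{cond:lev} hold, and fix $t>0$.
\begin{enumerate}
\item[(a)] $\liminf_N\pr(|T_N|\le t)\ge\{1-2\cstar\Phibar(t)\}/2$.
\item[(b)] Under Condition \ref{cond:match}, also $\liminf_N\pr(|T_N|\le t)\ge1-2\cstar\Phibar(2\eta t)$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{s:floor}. It keeps three ideas of the original argument: exchanging the arms for (a), bounding each observed squared residual by the smaller of the two potential ones for (b), and applying the inequality of \citet{BD2015}. The original argument also couples the assignment with independent signs, and it modifies the exchanged assignment to restore the arm sizes. Proposition \ref{prop:product} makes both constructions unnecessary, since exchanging the arms is an exact symmetry of independent fair assignment.

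\section{Discussion}
\label{sec:disc}

The proof of Theorem \ref{thm:main} uses two facts about complete randomization: the first two moments of a sample sum, and the limit $\pi^k$ of the probability that $k$ given units are treated. Centering of the residuals is what allows so little to suffice. Without the bound on $\sum_ia_i$, Lemma \ref{lem:compare} fails already for $a_i=N^{-1/2}$, where $\sum_iZ_ia_i$ is constant and $\sum_iA_ia_i$ has variance $\pi(1-\pi)$.

The results of \citet{CKW2026} on randomly drawn heavy-tailed populations, and their examples on pairing and sharpness, are not revisited here. It would be of interest to extend the coefficient bound to stratified and multi-arm designs, for which the polynomial has several variables.

\section*{Supplementary Material}

The standard facts used are listed in Section \ref{s:conv}. Sections \ref{s:setup} and \ref{s:main} together form the proof of Theorem \ref{thm:main}. Section \ref{s:floor} concerns only the coverage floors.

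\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Conventions and standard facts}
\label{s:conv}

Constants $C$ depend only on $\pi$ and $\bth$. Besides Chebyshev's inequality, L\'evy's continuity theorem and the continuous mapping theorem, the proof of Theorem \ref{thm:main} uses three elementary facts. First, for real $a_1,\dots,a_N$ with average $\overline a$,
\begin{equation}
\label{eq:moments}
\E\arm a_i=\frac{N_z}N\sum_ia_i,\qquad
\var\arm a_i=\frac{N_1N_0}{N(N-1)}\sum_i(a_i-\overline a)^2\le\sum_ia_i^2 .
\end{equation}
This is applied to vectors and matrices entry by entry. Second, if a polynomial $\sum_kb_kx^k$ has modulus at most $M$ on the complex circle $|x|=2$, then $|b_k|\le M2^{-k}$ (Cauchy's estimate). Third, for complex $x_i,y_i$ of modulus at most one, telescoping gives
\begin{equation}
\label{eq:telescope}
\Big|\prod_ix_i-\prod_iy_i\Big|\le\sum_i|x_i-y_i| .
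\end{equation}

\section{Proofs for Section \ref{sec:setup}}
\label{s:setup}

\subsection{Proof of Lemma \ref{lem:ls}}
\label{s:ls}

Replacing $\bX_i$ by $\mG^{-1/2}(\bX_i-\overline\bX)$ changes none of $\be_i$, $h_N$, $\that$, $\Vh$, or the rank of $\mG_z$. We may thus assume that $\sum_i\bX_i=\bzero$ and $\sum_i\bX_i\bX_i^\top=\mI$, so that $\sum_i\|\bX_i\|^2=d$ and $\|\bX_i\|^2\le h_N$. Since $\sum_i\|\bX_i\|^4\le dh_N\to0$, \eqref{eq:moments} gives
\begin{equation*}
\overline\bX_z=O_p(N^{-1}),\qquad
\mG_z=\arm\bX_i\bX_i^\top-N_z\overline\bX_z\overline\bX_z^\top=\frac{N_z}N\mI+o_p(1).
\end{equation*}
This proves the first claim. From now on we work on the event that both $\mG_z$ are invertible.

Rescale the outcomes so that $r_N=1$ and $\bv_i=\be_i$, and let $\overline e_z$ be the average of $e_i(z)$ in arm $z$. By \eqref{eq:proj}, \eqref{eq:moments} and $\sum_i\|\bX_i\|^2e_i(z)^2\le h_N$,
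\begin{equation*}
\overline e_z=O_p(N^{-1}),\qquad\arm\bX_ie_i(z)=o_p(1).
\end{equation*}
The difference $Y_i(z)-e_i(z)$ is affine in $\bX_i$ with slope $\bbeta_z$. Hence the regression of $e_i(z)$ on an intercept and $\bX_i$ in arm $z$ has residuals $\widehat e_i$ and slope
\begin{equation*}
\bdelta_z=\bbh_z-\bbeta_z=\mG_z^{-1}\Big\{\arm\bX_ie_i(z)-N_z\overline\bX_z\overline e_z\Big\}=o_p(1).
\end{equation*}
Consequently,
\begin{align*}
N_z\{\widehat\mu_z-\overline Y(z)\}&=N_z\overline e_z-N_z\overline\bX_z^\top\bdelta_z=\arm e_i(z)+o_p(1),\\
\arm\widehat e_i^{\,2}&=\arm e_i(z)^2-N_z\overline e_z^{\,2}-\bdelta_z^\top\mG_z\bdelta_z=\arm e_i(z)^2+o_p(1).
\end{align*}
Both right-hand sides are $O_p(1)$, so the factors $N/N_z$ and $N^2/\{N_z(N_z-1)\}$ that multiply them in $\bW_N$ may be replaced by their limits. The second line then gives the second coordinate of the claim. The first line gives the first coordinate, because $\sum_i\be_i=\bzero$ implies
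\begin{equation*}
\sum_i\left\{\frac{Z_ie_i(1)}{\pi}-\frac{(1-Z_i)e_i(0)}{1-\pi}\right\}=\sum_iZ_i\bw_\pi^\top\be_i=\sum_i(Z_i-\pi)\bw_\pi^\top\be_i . \tag*{$\square$}
\end{equation*}

\subsection{Proof of Lemma \ref{lem:compare}}
\label{s:compare}

Put $u_i=\exp(\iota a_i)-1$ and $P(x)=\prod_i(1+xu_i)=\sum_{k=0}^Nb_kx^k$. Any $k$ given units are all treated with probability $p_{N,k}=\binom{N_1}k/\binom Nk$, which tends to $\pi^k$ for fixed $k$. Since $\exp(\iota za_i)=1+zu_i$ for $z\in\{0,1\}$, multiplying out gives
\begin{equation*}
\E\exp\Big(\iota\sum_iZ_ia_i\Big)-\E\exp\Big(\iota\sum_iA_ia_i\Big)=\sum_{k=0}^Nb_k(p_{N,k}-\pi^k).
\end{equation*}
For complex $y$, we have $|1+y|^2=1+2\operatorname{Re}y+|y|^2\le\exp(2\operatorname{Re}y+|y|^2)$. Also $|u_i|\le|a_i|$ and $|u_i-\iota a_i|\le a_i^2/2$. On the circle $|x|=2$, therefore,
\begin{equation*}
|P(x)|\le\exp\Big(2\Big|\sum_iu_i\Big|+2\sum_i|u_i|^2\Big)\le\exp\Big(2\Big|\sum_ia_i\Big|+3\sum_ia_i^2\Big)\le M,
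\end{equation*}
with $M$ independent of $N$. Cauchy's estimate gives $|b_k|\le M2^{-k}$, and so the sum over $k$ tends to zero by dominated convergence. \qed

\subsection{Proof of Proposition \ref{prop:product}}
\label{s:product}

For $z\in\{0,1\}$, we have $\bth^\top\bxi(z,\bv_i)=\bth^\top\bxi(0,\bv_i)+za_i$, where
\begin{equation*}
a_i=\theta_1\bw_\pi^\top\bv_i+\theta_2\left\{\frac{v_i(1)^2}{\pi^2}-\frac{v_i(0)^2}{(1-\pi)^2}\right\}.
\end{equation*}
By \eqref{eq:norm}, $\sum_ia_i$ and $\sum_ia_i^2$ are bounded. Lemma \ref{lem:ls} lets us replace $\bW_N$ by $\sum_i\bxi(Z_i,\bv_i)$ in the characteristic function, and Lemma \ref{lem:compare} then lets us replace each $Z_i$ by $A_i$, each time with error $o(1)$. The result is $\prod_iF(\bv_i)$. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{s:main}

Throughout, $\zeta>0$ avoids the countably many norms $\|\bpsi_k\|$.

\emph{Part (a).} Condition \ref{cond:config}(i) and \eqref{eq:norm} give $\sum_{k\in\cK(\zeta)}\|\bpsi_k\|^2\le1$ for each $\zeta$, and hence $\sum_k\|\bpsi_k\|^2\le1$. Thus, in any order, the first series in \eqref{eq:UV} converges in $L^2$ and the second converges absolutely. Fix $\bth$. By independence and \eqref{eq:B},
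\begin{equation}
\label{eq:target}
\E\exp\{\iota(\theta_1U_E+\theta_2V_E)\}=\exp\{\tr(\mB\mSig_E)\}\,\lim_{\zeta\downarrow0}\prod_{k\in\cK(\zeta)}F(\bpsi_k).
\end{equation}
By Proposition \ref{prop:product} and L\'evy's theorem, it suffices to show that $\prod_iF(\bv_i)$ tends to \eqref{eq:target}.

For $\|\bv\|\le1$, the variable $S=\bth^\top\bxi(A,\bv)$ satisfies $|S|\le C\|\bv\|$ and
\begin{equation*}
\E S=\theta_2\left\{\frac{v(1)^2}\pi+\frac{v(0)^2}{1-\pi}\right\},\qquad
\E S^2=\theta_1^2\pi(1-\pi)(\bw_\pi^\top\bv)^2+O(\|\bv\|^3).
\end{equation*}
Taylor's formula gives $F(\bv)=1+\bv^\top\mB\bv+O(\|\bv\|^3)$, so $|F(\bv)-\exp(\bv^\top\mB\bv)|\le C\|\bv\|^3$. Both $F(\bv)$ and $\exp(\bv^\top\mB\bv)$ have modulus at most one. Applying \eqref{eq:telescope} to the factors with $i\notin\cI_N(\zeta)$ yields
\begin{equation*}
\Big|\prod_iF(\bv_i)-\exp[\tr\{\mB\mSig_N(\zeta)\}]\prod_{i\in\cI_N(\zeta)}F(\bv_i)\Big|\le C\sum_{i\notin\cI_N(\zeta)}\|\bv_i\|^3\le C\zeta .
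\end{equation*}
By Condition \ref{cond:config}(i) and the continuity of $F$, the product over $\cI_N(\zeta)$ tends to $\prod_{k\in\cK(\zeta)}F(\bpsi_k)$. The exponential function is $1$-Lipschitz on the closed left half-plane, so
\begin{equation*}
\limsup_N\Big|\prod_iF(\bv_i)-\exp\{\tr(\mB\mSig_E)\}\prod_{k\in\cK(\zeta)}F(\bpsi_k)\Big|\le C\zeta+C\limsup_N\|\mSig_N(\zeta)-\mSig_E\| .
\end{equation*}
The right-hand side vanishes as $\zeta\downarrow0$ by Condition \ref{cond:config}(ii), which proves (a).

\emph{Part (b).} All terms of $V_E$ are nonnegative, and a positive semidefinite matrix with zero diagonal is zero. By independence,
\begin{equation*}
\pr(V_E=0)=\1\{\mSig_E=\bzero\}\prod_k\big[\pi\1\{\psi_{k,1}=0\}+(1-\pi)\1\{\psi_{k,0}=0\}\big].
\end{equation*}
The $k$th factor is zero if $\psi_{k,1}\psi_{k,0}\ne0$. Otherwise it equals $\pi$ or $1-\pi$, because $\bpsi_k\ne\bzero$. The product is therefore zero exactly when it has a zero factor or infinitely many factors.

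\emph{Part (c).} The statistic $T_N$ is the image of $\bW_N$ under $(x,y)\mapsto x/y^{1/2}$, which is continuous wherever $y>0$. Apply (a) and the continuous mapping theorem. \qed

\section{Proof of Theorem \ref{thm:floor}}
\label{s:floor}

The inequality of \citet{BD2015} states that, for independent uniform signs $\epsilon_i$ and finitely many real $a_i$ with $\sum_ia_i^2\le1$,
\begin{equation}
\label{eq:BD}
\pr\Big(\sum_ia_i\epsilon_i\ge x\Big)\le\cstar\Phibar(x)\qquad(x\in\R).
\end{equation}

If $r_N=0$ and both $\mG_z$ are invertible, the fits are exact and $T_N=0$. By Lemma \ref{lem:ls}, the coverage tends to one along such $N$, so we may assume $r_N>0$. For $\pi=1/2$, the coordinates of $\sum_i\bxi(A_i,\bv_i)$ are
\begin{equation*}
U_N^\ast=\sum_i(2A_i-1)\{v_i(1)+v_i(0)\},\qquad V_N^\ast=4\sum_iv_i(A_i)^2 .
\end{equation*}
Let $\sigma_N^2=\sum_i\{v_i(1)+v_i(0)\}^2$ and $\nu_N^2=\sum_i\min\{v_i(1)^2,v_i(0)^2\}$, with $\sigma_N,\nu_N\ge0$. Then $\E(U_N^\ast)^2=\sigma_N^2\le2$ and $4\nu_N^2\le V_N^\ast\le4$. By tightness, there is a subsequence along which the coverage tends to its lower limit $\ell$, while $\sigma_N\to\sigma$, $\nu_N\to\nu$ and $(U_N^\ast,V_N^\ast)\wto(U,V)$. Along it, $\bW_N\wto(U,V)^\top$ by Proposition \ref{prop:product}. The portmanteau theorem for open sets gives
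\begin{equation}
\label{eq:port}
\ell\ge\pr(U^2<t^2V),\qquad \pr(|U|\ge x)\le2\cstar\Phibar(x/s)\quad(x>0,\ s>0,\ s\ge\sigma).
\end{equation}
For the second bound, take $0<x'<x$ and $s'>s$. By \eqref{eq:BD}, $\pr(|U|>x')\le\liminf\pr(|U_N^\ast|>x')\le2\cstar\Phibar(x'/s')$. Now let $x'\uparrow x$ and $s'\downarrow s$.

\emph{Part (a).} Replacing every $A_i$ by $1-A_i$ shows that $(U,V)$ and $(-U,4-V)$ have the same law. Hence \eqref{eq:port} with $s=2^{1/2}$ gives
\begin{equation*}
\ell\ge\pr(|U|<2^{1/2}t,\ V\ge2)\ge\tfrac12\pr(|U|<2^{1/2}t)\ge\tfrac12\{1-2\cstar\Phibar(t)\}.
\end{equation*}

\emph{Part (b).} Condition \ref{cond:match} gives $\sigma\le\nu/\eta$. Summing $x^2+y^2\le3\min(x^2,y^2)+2(x+y)^2$ over the pairs $\bv_i$ and passing to the limit gives $1\le3\nu^2+2\sigma^2$, so $\nu>0$. Since $V\ge4\nu^2$ almost surely, \eqref{eq:port} with $s=\nu/\eta$ gives
\begin{equation*}
\ell\ge\pr(|U|<2\nu t)\ge1-2\cstar\Phibar(2\eta t). \tag*{$\square$}
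\end{equation*}

\end{document}
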